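\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}
\usepackage[a4paper]{geometry}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\CA}{{\mathcal A}}
\newcommand{\CB}{{\mathcal B}}
\newcommand{\CF}{{\mathcal F}}
\newcommand{\CK}{{\mathcal K}}
\newcommand{\CL}{{\mathcal L}}
\newcommand{\CP}{{\mathcal P}}
\newcommand{\CV}{{\mathcal V}}
\newcommand{\CZ}{{\mathcal Z}}
\newcommand{\bu}{{\mathbf u}}
\newcommand{\bv}{{\mathbf v}}
\newcommand{\bw}{{\mathbf w}}
\newcommand{\one}{{\mathbf 1}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
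\theoremstyle{remark}
\newtheorem*{comments}{Comments}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Extensions with a fixed dimension group]{Extensions of Cantor minimal systems with a fixed dimension group}
\author{Claude}
\date{Autonomous unpublished manuscript}


\thanks{{\em 2020 Mathematics Subject Classification} 37B05, 03E15, 19K14}

\begin{abstract}
Let $(Y,S)$ be an arbitrary Cantor minimal system. We show that the extensions of $(Y,S)$ which induce an isomorphism of dimension groups are as hard to classify as all Cantor systems.

To every countable graph we attach, in a Borel way, such an extension. It has the entropy of $(Y,S)$, and all its Glasner--Host cohomology groups vanish. Two of these systems are conjugate if and only if the graphs are isomorphic, and one is a factor of another if and only if the first graph embeds in the second.

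It follows that in every strong orbit equivalence class conjugacy is Borel complete, the factor relation is a complete analytic quasi-order, and some system has a closed group of automorphisms which acts trivially on the dimension group and maps onto $S_\infty$.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

A \emph{Cantor minimal system} $(X,T)$ consists of a Cantor set $X$ and a homeomorphism $T$ of $X$ all of whose orbits are dense. A continuous map $p\colon(X,T)\to(Y,S)$ between two such systems with $p\circ T=S\circ p$ is necessarily onto. It is called a \emph{factor map} or an \emph{extension}, and a \emph{conjugacy} when it is one-to-one. The main algebraic invariant of $(X,T)$ is its dimension group $K_0(X,T)$, see \cite{HPS}. This group classifies the system up to strong orbit equivalence \cite{GPS}, and every extension induces an order embedding of dimension groups \cite{GW}.

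Glasner and Host \cite{GH} investigated what this embedding says about the extension. They showed that the torsion of its cokernel describes the intermediate extensions by finite abelian groups. They also introduced cohomology groups $H^n(X\mid Y)$, which turn out to depend only on the largest intermediate Cantor isometric extension. We take up the complementary question: how much of the classification problem remains once the dimension group is fixed, and all these invariants of the extension vanish?

A strong orbit equivalence class is known to contain many systems. It contains systems of every entropy \cite{BH,Su}, and models of every ergodic transformation allowed by its rational spectrum \cite{O}. Cheriyath and Donoso \cite{CD} showed that it contains a subshift whose automorphism group is $\Z$. The complexity of conjugacy was determined only recently, for the class of all Cantor minimal systems. Deka, Garc\'ia-Ramos, Kasprzak, Kunde and Kwietniak \cite{DGKKK} proved that this relation is not Borel, and Dai, Deng, Shi, Wu and Yang \cite{DDSWY} proved that it is Borel complete; see \cite{MC} for general compact spaces. These theorems leave open whether the problem becomes simpler for a given dimension group, say for $\Z[1/2]$.

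There is a reason to expect that it might. By a theorem of Laskowski and Ulrich \cite{LU2}, a Borel complete class must have a member whose automorphism group has a closed subgroup mapping onto $S_\infty$. A natural source of such groups is a product of finite symmetric groups, as in \cite{LU1}. But Matui \cite{Ma} proved that a finite group of automorphisms of a Cantor minimal system which acts trivially on the dimension group is cyclic. When the dimension group is $\Z[1/2]$, every automorphism acts trivially on it, and so this source is not available.

We show that nevertheless the whole problem remains, in every class and indeed over every system. The main result, Theorem~\ref{th:main}, is stated in Section~\ref{sec:main}. Given any Cantor minimal system $(Y,S)$, it encodes countable graphs by extensions of $(Y,S)$ with the same dimension group. Isomorphism of graphs becomes conjugacy, and embedding of graphs becomes the factor relation.

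The automorphisms that we need are produced by amalgamation. In Section~\ref{sec:schemes} we introduce a combinatorial category, whose objects we call schemes. In Section~\ref{sec:extension} each scheme is turned into an extension of $(Y,S)$ that adds nothing to the dimension group. Next (Section~\ref{sec:factor}) we show that every factor map onto certain of these extensions determines a morphism of schemes. The theorem is proved in Section~\ref{sec:proof} by passing to inverse limits. A counting result on walks, used to control the dimension group, is proved in Appendix~\ref{ap:walk}.

Several ideas come from earlier work. Building a minimal system from all the arrangements of a fixed stock of words goes back to Grillenberger \cite{Gr}. Our inverse limits are Fra\"{\i}ss\'e limits in the sense of \cite{IS,Ku}. Amalgamating with new types in order to obtain groups that map onto $S_\infty$ is an idea of Hjorth \cite{Hj}, and describing a graph by its tree of finite tuples is due to Friedman and Stanley \cite{FS}.

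\section{Notation and preliminaries}

\subsection{Dimension groups and extensions}\label{subsec:K0}
We write $\CC(X)$ for the group of continuous integer valued functions on $X$. The \emph{dimension group} of $(X,T)$ is
$$
K_0(X,T)=\CC(X)/\{f\circ T-f\colon f\in\CC(X)\},
$$
ordered by the classes of nonnegative functions, with the class of $1$ as order unit. Every simple dimension group other than $\Z$, with any order unit, is the dimension group of a Cantor minimal system \cite{HPS}. Two Cantor minimal systems have isomorphic dimension groups if and only if they are strongly orbit equivalent, and if and only if their crossed product C$^*$-algebras are isomorphic \cite[Theorem 2.1]{GPS}. For a factor map $p\colon(X,T)\to(Y,S)$, the map $p^*\colon K_0(Y,S)\to K_0(X,T)$ is an order embedding preserving the unit \cite[Proposition 3.1]{GW}. Thus $p^*$ is an isomorphism as soon as it is onto.

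Let $X^k_p$ be the set of $k$-tuples of points of $X$ with a common image in $Y$, with the diagonal transformation, and let $X^0_p=Y$. The groups $K_0(X_p^k)$ form a complex under the simplicial differential, and $H^n(X\mid Y)$ is its cohomology at $K_0(X_p^{n+1})$. We use only the following fact: if for every $k$ all the invariant functions in $\CC(X^k_p)$ are constant, then $H^n(X\mid Y)=0$ for every $n\geq0$ \cite[Proposition 4.10 and proof of Theorem 5.2]{GH}.

A factor map between two extensions of $Y$ is \emph{over $Y$} if it commutes with the maps to $Y$. We write $\Aut(X\mid Y)$ for the Polish group of automorphisms of $(X,T)$ over $Y$, with the uniform topology. Two systems are \emph{flip conjugate} if the first is conjugate to the second or to its inverse.

\subsection{Borel reducibility}
A \emph{graph} is a simple graph with vertex set $\N$, unless it is said to be finite. Graphs form a compact metrizable space. An \emph{embedding} of graphs is an isomorphism onto an induced subgraph. We regard Cantor minimal systems as subsystems of the shift on $(2^\N)^\Z$, with the Vietoris topology. This coding and the coding by homeomorphisms of a fixed Cantor set are related by Borel maps.

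We call an equivalence relation \emph{Borel complete} if isomorphism of graphs is Borel reducible to it. For conjugacy this is the largest possible complexity, since conjugacy of all Cantor systems is Borel reducible to isomorphism of graphs \cite{CG}. An analytic quasi-order is \emph{complete} if every analytic quasi-order is Borel reducible to it. Embeddability of graphs is complete \cite{LR}.

\section{Extensions that preserve the dimension group}\label{sec:main}

\begin{theorem}\label{th:main}
Let $(Y,S)$ be a Cantor minimal system. There is a Borel map that associates to each graph $\Gamma$ a Cantor minimal system $(X_\Gamma,T)$, and there are factor maps $p_\Gamma\colon(X_\Gamma,T)\to(Y,S)$, with the following properties.
\begin{enumerate}
\item\label{it:inv}
The map $p_\Gamma^*$ is an isomorphism of ordered groups with unit, $H^n(X_\Gamma\mid Y)=0$ for every $n\geq0$, and $X_\Gamma$ and $Y$ have the same topological entropy.
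\item\label{it:conj}
If $\Gamma$ and $\Gamma'$ are isomorphic, then $X_\Gamma$ and $X_{\Gamma'}$ are conjugate over $Y$. Otherwise they are not conjugate, and not even flip conjugate.
\item\label{it:fact}
If $\Gamma$ embeds in $\Gamma'$, then there is a factor map $X_{\Gamma'}\to X_\Gamma$ over $Y$. Otherwise $X_\Gamma$ is not a factor of $X_{\Gamma'}$.
\item\label{it:aut}
The group $\Aut(\Gamma)$ is a topological quotient of a closed subgroup of $\Aut(X_\Gamma\mid Y)$.
\end{enumerate}
\end{theorem}

We first draw some consequences.

\begin{corollary}\label{cor:class}
In every strong orbit equivalence class of Cantor minimal systems, conjugacy and flip conjugacy are Borel complete, and the factor relation is a complete analytic quasi-order. The same holds among the members of the class that have the entropy of a given member.
\end{corollary}

\begin{proof}
Apply the theorem to a member $Y$ of the class. By \eqref{it:inv}, all the systems $X_\Gamma$ lie in the class and have the entropy of $Y$. The reductions are given by \eqref{it:conj} and \eqref{it:fact}.
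\end{proof}

\begin{corollary}\label{cor:aut}
Every strong orbit equivalence class contains a system with a closed group of automorphisms that acts trivially on the dimension group and has $S_\infty$ as a topological quotient. This group contains a non-abelian free group.
\end{corollary}

\begin{proof}
Take for $\Gamma$ the graph with no edge. Since $p_\Gamma^*$ is onto, automorphisms over $Y$ act trivially on $K_0(X_\Gamma,T)$. Lifts of free generators of a free subgroup of $S_\infty$ generate a free group.
\end{proof}

\begin{corollary}\label{cor:cartan}
The crossed product of any Cantor minimal system contains Cartan subalgebras $\mathcal D_\Gamma$, indexed by graphs, such that some automorphism maps $\mathcal D_\Gamma$ onto $\mathcal D_{\Gamma'}$ if and only if $\Gamma$ and $\Gamma'$ are isomorphic.
\end{corollary}

\begin{proof}
Identify the crossed products of $X_\Gamma$ and $Y$, and let $\mathcal D_\Gamma$ be the algebra of continuous complex functions on $X_\Gamma$. By \cite[Theorem 2.4]{GPS}, an automorphism maps $\mathcal D_\Gamma$ onto $\mathcal D_{\Gamma'}$ exactly when the two systems are flip conjugate.
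\end{proof}

\begin{comments}
Every graph embeds in the Rado graph. Hence all the systems $X_\Gamma$ are intermediate extensions of one extension of $Y$, whose invariants in the sense of \cite{GH} are all trivial. Also, if an embedding of dimension groups is induced by some factor map $q\colon Y\to Z$, then it is induced by all the maps $q\circ p_\Gamma$. So no embedding is realized by only a few extensions.

The systems $X_\Gamma$ cannot all be taken to be subshifts, since conjugacy of subshifts is a Borel equivalence relation.
\end{comments}

\section{Schemes and their amalgamation}\label{sec:schemes}

This section is purely combinatorial, and does not depend on $Y$.

\subsection{Schemes}
We define integers $N_n$ by induction, starting with $N_1=2$. Given $N_n$, let $P_n=P_n^+\sqcup P_n^-$, where $|P_n^+|=N_n+1$ and $|P_n^-|=N_n$, and put
$$
\Sigma_n=\Sym(P_n^+)\times\Sym(P_n^-),\qquad \kappa_{n+1}=|\Sigma_n|,\qquad N_{n+1}=(\kappa_{n+1})^{n+1}.
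$$

\begin{definition}
A \emph{scheme} is a sequence $V=(V_n)_{n\geq n_0}$ of nonempty finite sets, where $n_0\geq2$, with the following two properties.
\begin{enumerate}
\item $V_{n+1}$ is a set of maps $P_n\to V_n$ forming a single orbit under $\Sigma_n$. Thus the \emph{multiplicities}
$$
m_n^\pm(v)=|\{q\in P_n^\pm\colon \bv(q)=v\}|,\qquad v\in V_n,
$$
do not depend on $\bv\in V_{n+1}$, and they determine $V_{n+1}$.
\item There is a constant $C$ such that $\bigl|m_n^\pm(v)-N_n/|V_n|\bigr|\leq\kappa_n^C$ for all $n$ and all $v\in V_n$.
\end{enumerate}
A \emph{morphism} $\phi\colon V\to W$ is a sequence of maps $\phi_n\colon V_n\to W_n$, defined for large $n$, with $\phi_{n+1}(\bv)=\phi_n\circ\bv$. Sequences that agree for large $n$ are identified.
\end{definition}

We are free to discard finitely many levels of a scheme. For $n>n_0$ we have $|V_n|\leq\kappa_n$, hence $N_n/|V_n|\geq\kappa_n^{n-1}$. So we always assume that $|V_n|\leq\kappa_n$ and $m_n^\pm\geq2$. In particular every $\bv\in V_{n+1}$ maps each of $P_n^+$ and $P_n^-$ onto $V_n$.

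If $\phi$ is a morphism, then $\phi_n$ pushes the multiplicities of $V$ forward to those of $W$. The map $\phi_{n+1}$ is $\Sigma_n$-equivariant, so it is onto and all its fibers have the same cardinality. Consequently $g\phi=g'\phi$ implies $g=g'$. A morphism is determined by any one of its terms, so $\Hom(V,W)$ is countable. The scheme $\one$ made of one-point sets receives a unique morphism from every scheme.

\begin{lemma}\label{lem:endo}
The identity is the only morphism from a scheme to itself.
\end{lemma}

\begin{proof}
For large $n$ the map $\phi_n$ is a permutation. Let $d$ be its order. The elements of $V_{n+1}$ are onto maps, so every orbit of $\phi_{n+1}$ has $d$ elements. Since $\phi_{n+1}$ preserves $m_{n+1}^+$ and $m_{n+1}^-$, the integer $d$ divides both $N_{n+1}+1$ and $N_{n+1}$.
\end{proof}

\subsection{Amalgamation}

\begin{proposition}\label{prop:amalgam}
Let $\phi^i\colon V^i\to W$, $i=1,2$, be morphisms and let $\CB$ be a countable family of schemes. There exist a scheme $U$ and morphisms $r^i\colon U\to V^i$ with $\phi^1r^1=\phi^2r^2$ such that:
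\begin{enumerate}
\item\label{it:inj} the map $(r^1_n,r^2_n)$ is one-to-one for large $n$;
\item\label{it:push} if $g^i\colon V^i\to B$ are morphisms to a scheme $B$ and $g^1r^1=g^2r^2$, then there is a morphism $g\colon W\to B$ with $g^i=g\phi^i$ for $i=1,2$;
\item\label{it:generic} every morphism from $U$ to a member of $\CB$ factors through $r^1$ or through $r^2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $C\geq2$ be a constant that serves for both $V^1$ and $V^2$. Choose $n_1\geq C+5$ so that for $n\geq n_1$ each $\phi^i_n$ is defined and has fibers of constant cardinality. For $n\geq n_1$ we build a subset $U_n$ of the fiber product $V^1_n\times_{W_n}V^2_n$ such that:
\begin{itemize}
\item[(a)] each projection $r^i_n\colon U_n\to V^i_n$ is onto, with fibers of constant cardinality;
\item[(b)] for each $w\in W_n$, the bipartite graph whose vertices are the elements of $V^1_n$ and of $V^2_n$ above $w$, and whose edges are the elements of $U_n$ above $w$, is connected.
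\end{itemize}
We take for $U_{n_1}$ the whole fiber product.

\medskip\noindent\textbf{a)} \emph{The next level.}
Suppose that $U_n$ is built. Write $\kappa=\kappa_n\geq12$ and $k=\lfloor N_n/|U_n|\rfloor$. Since $|U_n|\leq\kappa^2$, we have $k\geq\kappa^{n-2}$. Fix a sign. Let $e^i$ be the multiplicity function of $V^i_n$ for this sign, minus the push-forward under $r^i_n$ of the constant function $k$. By (a), $|e^i|\leq\kappa^C+\kappa^2$. Moreover $e^1$ and $e^2$ have the same push-forward to $W_n$.

Using a spanning tree in each of the graphs in (b), we find $e\colon U_n\to\Z$ whose push-forwards are $e^1$ and $e^2$, with
$$
|e|\leq\|e^1\|_1+\|e^2\|_1\leq4\kappa^{C+1}.
$$
We let $m^\pm_n=k+e$. In step c) we may add to $m_n^+$ a function with values in $\{-1,0,1\}$ whose two push-forwards vanish. In any case $m_n^\pm$ is within $\kappa^{C+2}$ of $N_n/|U_n|$, and $m_n^\pm\geq2$.

Let $U_{n+1}$ be the set of maps $P_n\to U_n$ with these multiplicities. It is a subset of $V^1_{n+1}\times_{W_{n+1}}V^2_{n+1}$, and (a) holds by equivariance. Thus $U$ will be a scheme, $r^1$ and $r^2$ will be morphisms, and \eqref{it:inj} will hold.

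\medskip\noindent\textbf{b)} \emph{Connectedness.}
Let $\bu\in U_{n+1}$ have images $\bv^1$, $\bv^2$ and $\bw$, and let $G^1$, $G^2$ and $G$ be the stabilizers of these images in $\Sigma_n$. The edges above $\bw$ form the orbit $G\bu$. The edges $\sigma\bu$ and $\sigma\tau\bu$ share a vertex when $\tau\in G^1\cup G^2$. So to prove (b) at level $n+1$ it is enough to show that $G^1$ and $G^2$ generate $G$.

The group $G$ is generated by the transpositions of two points $q,\tilde q$ that lie in the same set $P_n^\pm$ and satisfy $\bw(q)=\bw(\tilde q)$. Now $\bu$ maps this set onto $U_n$. By (b) at level $n$, the points $q$ and $\tilde q$ are joined within this set by a chain in which consecutive points have the same image under $\bv^1$ or under $\bv^2$. The transpositions of consecutive points lie in $G^1\cup G^2$, and they generate a group containing the transposition of $q$ and $\tilde q$.

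This proves (b) at all levels, and \eqref{it:push} follows. Indeed, if $g^1r^1=g^2r^2$, then for large $n$ the maps $g^1_n$ and $g^2_n$ take one common value on each graph in (b), and this value defines $g_n$.

\medskip\noindent\textbf{c)} \emph{Removing unwanted morphisms.}
To each $B\in\CB$ and each $j\geq n_1$ for which $B_j$ is defined, we reserve in advance an infinite set of levels $n>j$, these sets being disjoint. Once $U_j$ is built, we assign one of these levels to each map $g_j\colon U_j\to B_j$.

Let $n$ be the level assigned to $g_j$. Define $g_{l+1}(\bu)=g_l\circ\bu$ for $j\leq l<n$. We do nothing if some $g_{l+1}$ takes a value outside $B_{l+1}$, or if $g_{n-1}$ factors through $r^1_{n-1}$ or $r^2_{n-1}$.

Otherwise, for $i=1,2$ there are two elements of $U_{n-1}$ with the same image under $r^i_{n-1}$ and different images under $g_{n-1}$. Fix $\bu\in U_n$. As multiplicities are at least $2$, there are disjoint transpositions $\sigma_1,\sigma_2$ of $P^+_{n-1}$ such that $\sigma_i$ exchanges two points at which $\bu$ takes the $i$-th pair of values. The function
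$$
z=\delta_{\bu}-\delta_{\sigma_1\bu}-\delta_{\sigma_2\bu}+\delta_{\sigma_1\sigma_2\bu}
$$
on $U_n$ has zero push-forward under $r^1_n$ and under $r^2_n$. Its push-forward under $g_n$ is not zero, because the four points have distinct images. So at least one of $m_n^+$ and $m_n^++z$ is not pushed by $g_n$ to the corresponding multiplicity function of $B$. We use that one, and then $g_j$ is not a term of a morphism.

Consequently, if $g\colon U\to B$ is a morphism and $B\in\CB$, then $g_l=g'_lr^i_l$ for some level $l$, some $i$ and some map $g'_l$. Put $g'_{l+1}(\bv)=g'_l\circ\bv$, and so on. Since the maps $r^i_n$ are onto, this defines a morphism $g'\colon V^i\to B$ with $g=g'r^i$.
\end{proof}

\subsection{A countable family of schemes}\label{subsec:K}
Let $A$ be a scheme with $|A_n|\geq2$ for all $n$. To get one, start with a two-point set and choose at each level multiplicities that are as equal as possible.

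Let $\CF$ be the set of graphs whose vertex set is $\{1,\dots,j\}$ for some $j\geq1$, and enumerate it. For each $\gamma\in\CF$ in turn, apply Proposition~\ref{prop:amalgam} to $A\to\one\leftarrow A$, taking for $\CB$ the family made of $A$ and the schemes already built in this way. We obtain a scheme $B_\gamma$ and two morphisms $\alpha_\gamma,\omega_\gamma\colon B_\gamma\to A$. We call $A$ and the schemes $B_\gamma$ the \emph{targets}.

\begin{lemma}\label{lem:targets}
The morphisms $\alpha_\gamma$ and $\omega_\gamma$ are distinct. Apart from them and the identities, there is no morphism between targets.
\end{lemma}

\begin{proof}
If $\alpha_\gamma=\omega_\gamma$, then $\id_A$ factors through $\one$, which is impossible. By Lemma~\ref{lem:endo} and Proposition~\ref{prop:amalgam}\eqref{it:generic}, $\Hom(B_\gamma,A)=\{\alpha_\gamma,\omega_\gamma\}$. A morphism $g\colon A\to B_\gamma$ would give $\alpha_\gamma g=\id=\omega_\gamma g$, hence $\alpha_\gamma=\omega_\gamma$. So there is none.

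Let $\delta$ come before $\gamma$. A morphism $B_\gamma\to B_\delta$ would factor through $A$, so there is none. If $g\colon B_\delta\to B_\gamma$ is a morphism, then $\{\alpha_\gamma g,\omega_\gamma g\}=\{\alpha_\delta,\omega_\delta\}$. By Proposition~\ref{prop:amalgam}\eqref{it:inj}, $g_n$ is then bijective for large $n$. Its inverse is a morphism $B_\gamma\to B_\delta$, a contradiction. The case $\delta=\gamma$ is Lemma~\ref{lem:endo}.
\end{proof}

For every pair of morphisms $V^1\to W\leftarrow V^2$ we choose an \emph{amalgam} as in Proposition~\ref{prop:amalgam}, with $\CB$ the family of all targets. Let $\CK$ be the smallest family of schemes that contains $\one$ and the targets, and contains the amalgam of every such pair of morphisms between its members. It is countable. By induction, each member of $\CK$ has only finitely many morphisms to targets in all.

We fix the initial level $n(V)$ of each $V\in\CK$ so that, for every $n$, only finitely many members have $n(V)\leq n$. We also arrange that $|W_n|\geq2$ for every target $W$ and every $n\geq n(W)$.

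\section{The extension associated to a scheme}\label{sec:extension}

\subsection{Balanced walks}
Let $\CL$ be the set of finite words of a minimal subshift over a finite alphabet $I$, and let $ab$ be a word of length two in $\CL$. Let $P=P^+\sqcup P^-$ be a finite set with $|P^+|=|P^-|+1$, let $\Sigma=\Sym(P^+)\times\Sym(P^-)$, and fix $o\in P^+$. Let $P'$ be a second copy of $P$ and put $Q=P\sqcup P'$. A prime denotes the copy on $P'$ of an object defined on $P$. The group $\Sigma\times\Sigma$ acts on $Q$.

A \emph{walk} over a word $\theta=\theta_1\dots\theta_L$ is a sequence $t=(t_0,\dots,t_L)$ in $Q$. Its \emph{count} is
$$
c(\theta,t)=\sum_{k=1}^L[t_{k-1},\theta_k,t_k]\in\Z^{Q\times I\times Q},
$$
where the brackets denote basis vectors.

\begin{proposition}\label{prop:walk}
There exist $\eta\in\Z^{P\times I\times P}$, $\epsilon\in(0,1)$ and $L_0$ with the following property. Let $\theta\in\CL$ have length $L\geq L_0$, begin with $b$ and end with $a$. Prescribe at most $\epsilon L$ terms of a walk over $\theta$, including $t_0=o$ and $t_L=o'$. Then the other terms can be chosen so that all the coefficients of $c(\theta,t)$ are positive and
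\begin{equation}\label{eq:balanced}
c(\theta,t)+\eta-\eta'\ \text{ is invariant under }\Sigma\times\Sigma .
\end{equation}
\end{proposition}

The proof is given in Appendix~\ref{ap:walk}.

\subsection{Blocks, labels and tracks}
From now on $(Y,S)$ is a fixed Cantor minimal system. Fix $y_*\in Y$ and an increasing sequence $(\CP_n)$ of finite clopen partitions generating the topology. In Section~\ref{subsec:choice} we choose decreasing clopen sets $O_n$ with intersection $\{y_*\}$, a finite clopen partition $I_n$ of $O_n$ whose atoms are called \emph{colors}, and a family of walks. We first explain how they are used.

The \emph{$n$-cuts} of $y\in Y$ are the integers $c$ with $S^cy\in O_n$. An \emph{$n$-block} is an interval $[c,c']$ between consecutive $n$-cuts, and its color is that of $S^cy$. The sequences of colors of $n$-blocks form a minimal subshift, whose set of words we call $\CL_n$. The \emph{word} of an $(n+1)$-block is the sequence of colors of the $n$-blocks in it. Let $a_n$ and $b_n$ be the colors of the $n$-blocks of $y_*$ that end and begin at $0$. Enumerate $P_n=\{q_0,\dots,q_{2N_n}\}$ with $o=q_0\in P_n^+$. Our choices will satisfy three conditions.
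\begin{itemize}
\item[(T1)] The color of an $n$-block $[c,c']$ determines its length, its word if $n>1$, and the atoms of $\CP_n$ containing $S^ky$ for $c\leq k\leq c'$.
\item[(T2)] The word of every $(n+1)$-block begins with $b_n$ and ends with $a_n$.
\item[(T3)] To each such word is attached a walk in $P_n\sqcup P_n'$ that satisfies the conclusion of Proposition~\ref{prop:walk} for $\CL_n$, $a_nb_n$ and $P_n$, with $t_0=t_1=o$ and $t_{L-1}=t_L=o'$.
\end{itemize}
Since the counts are positive, every $(n+1)$-block has length at least $N_n^2$.

Let $V\in\CK$ and $n\geq n(V)$. An \emph{$n$-labeling} of $y$ is a map from its $n$-cuts to $V_n$. An $(n+1)$-labeling induces an $n$-labeling as follows. Consider an $(n+1)$-block with $n$-cuts $c_0<\dots<c_L$, with walk $t$, and with labels $\bv$ at $c_0$ and $\bw$ at $c_L$. Then $c_k$ receives the label
$$
\bv(q)\ \text{ if }t_k=q\in P_n,\qquad\qquad \bw(q)\ \text{ if }t_k=q'\in P_n' .
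$$
At an $(n+1)$-cut, the two adjacent blocks give the same result. As each walk visits all of $P_n$, the $(n+1)$-labeling can be recovered from $y$ and the $n$-labeling.

Descending to level $n(V)$, and writing a symbol $*$ at the integers that are not $n(V)$-cuts, we get a sequence over the alphabet $\CA_V=V_{n(V)}\sqcup\{*\}$. We call it the \emph{track} of the labeling. The \emph{letter} of an $n$-block is the triple formed by its left label, its color and its right label. By (T1), the letter determines the track on the block.

\begin{definition}
$X_V$ is the set of pairs $(y,z)\in Y\times\CA_V^\Z$ such that, for every $n\geq n(V)$, the sequence $z$ is the track of an $n$-labeling of $y$. The transformation $T$ is the product of $S$ and the shift, and $p\colon X_V\to Y$ is the first projection.
\end{definition}

The set $X_V$ is a decreasing intersection of compact invariant sets. Each of its points has a unique $n$-labeling for every $n\geq n(V)$, and this labeling depends continuously on the point. Applying a morphism $\phi\colon V\to W$ to the labels of high level defines an equivariant continuous map $\phi_*\colon X_V\to X_W$ over $Y$, and $(\phi\phi')_*=\phi_*\phi'_*$.

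For $v\in V_n$ let $\tau_v(y)$ be the track of the constant $n$-labeling $v$ of $y$. The map $\tau_v$ is continuous and equivariant, so $Z_v=\tau_v(Y)$ is a minimal subshift.

\subsection{The choice of the walks}\label{subsec:choice}
A \emph{code} is a locally constant map $f\colon Y\times\CA_V^\Z\to\CA_W$, given together with $V\in\CK$ and a target $W$. It defines an equivariant map $\widehat f\colon Y\times\CA_V^\Z\to\CA_W^\Z$ whose coordinate at $0$ is $f$. For $v\in V_n$, the set
$$
Z_{f,v}=\{\widehat f(y,\tau_v(y))\colon y\in Y\}
$$
is a minimal subshift. There are countably many codes, and we enumerate them.

Start with $O_1=Y$ and $I_1$ satisfying (T1). Suppose that $O_k$ and $I_k$ are chosen for $k\leq n$, and the walks in $P_k\sqcup P_k'$ for $k<n$. Then $\tau_v$ is already defined for $v\in V_n$. Let $\CZ_n$ be the finite family consisting of the following minimal subshifts and their mirror images:
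\begin{itemize}
\item the $Z_v$, for $V\in\CK$ with $n(V)\leq n$ and $v\in V_n$;
\item the $Z_{f,v}$, for $f$ among the first $n$ codes, with $n(V)\leq n$ and $v\in V_n$.
\end{itemize}
Distinct minimal subshifts are disjoint. So we can choose $D$ such that
\begin{equation}\label{eq:D}
\text{two members of $\CZ_n$ with a common word of length $D$ are equal.}
\end{equation}
Let $M$ be the largest length of an $n$-block, and let $\epsilon$ and $L_0$ be given by Proposition~\ref{prop:walk} for $\CL_n$, $a_nb_n$ and $P_n$. Choose an integer $K\geq2|P_n|(D+1)/\epsilon$, and put
\begin{gather*}
E=E_n=(2K+4)M+n,\\
J_0=[0,30E],\qquad J_i=[(20i+20)E,(20i+30)E]\quad(1\leq i\leq 2N_n).
\end{gather*}
Note that $E\geq D+2M+n$.

Consider a long word of $\CL_n$, and the positions $0=c_0<\dots<c_L$ of the corresponding cuts. We prescribe $t_k=q_i$ whenever $c_k\in J_i$, and $t_{L-1}=t_L=o'$. We split each maximal run of the remaining indices into groups of $K$ consecutive indices and a shorter remainder. At the start of each group we prescribe a \emph{tour}: the value $q_0$ repeated $D+1$ times, then $q_1$ repeated $D+1$ times, and so on up to $q_{2N_n}$. If $L$ is large, at most $\epsilon L$ terms are prescribed.

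Now take a clopen neighborhood $O_{n+1}\subset O_n$ of $y_*$, of diameter less than $1/n$, so small that (T2) holds and that the words of all $(n+1)$-blocks are long. Precisely, we want $L\geq L_0$, at most $\epsilon L$ prescribed terms, and $c_L\geq\max J_{2N_n}+40E$. Complete the walks by Proposition~\ref{prop:walk}, and choose $I_{n+1}$ satisfying (T1). This ends the induction.

The intervals $c+J_i$, where $c$ is an $(n+1)$-cut of $y$, are the \emph{$n$-plateaus} of $y$. Given an $(n+1)$-labeling with label $\bv$ at $c$, the \emph{label} of the plateau $c+J_i$ is $\bv(q_i)\in V_n$. The following properties hold for every $(n+1)$-labeling.
\begin{itemize}
\item[(W1)] Distinct $n$-plateaus are at distance at least $10E$. If $c$ is an $(n+1)$-cut, no $n$-plateau meets $[c-30E,c-1]$.
\item[(W2)] All the $n$-cuts in a plateau with label $v$ have label $v$. Hence the track agrees with $\tau_v(y)$ on the plateau, except possibly within distance $M$ of its ends.
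\item[(W3)] On an interval of length $E$ whose interior meets no $n$-plateau, the track contains a word of length $D$ of $Z_v$ for every $v\in V_n$.
\end{itemize}
For (W3), note that the interior of such an interval lies in one $(n+1)$-block and contains at least $2K+2$ of its $n$-cuts. It therefore contains a whole group of $K$ indices, hence a tour, and the elements of $V_{n+1}$ map $P_n$ onto $V_n$.

\subsection{The dimension group of $X_V$}

\begin{lemma}\label{lem:local}
Let $V\in\CK$.
\begin{enumerate}
\item\label{it:onto}
If $c$ is an $n$-cut of $y$ and $v\in V_n$, then some point of $X_V$ above $y$ has label $v$ at $c$.
\item\label{it:border}
Let $r\geq0$. For large $n$, the label of an $n$-cut $c$ of a point of $X_V$ determines its track on $[c-r,c+r]$.
\item\label{it:letter}
Let $f\in\CC(X_V)$. For large $n$, if $[c,c']$ is an $n$-block of $x$ and $c\leq k\leq c'$, then $f(T^kx)$ depends only on $k-c$ and on the letter of the block.
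\end{enumerate}
\end{lemma}

\begin{proof}
\eqref{it:onto} The label of a $k$-cut is obtained by evaluating the label of a certain $(k+1)$-cut at a certain point of $P_k$. This cut and this point depend only on $y$ and the given $k$-cut, and each evaluation map $V_{k+1}\to V_k$ is onto. So for every $k\geq n$ some $k$-labeling of $y$ induces the label $v$ at $c$. We conclude by compactness.

\eqref{it:border} Let $\bv$ be the label of $c$ and put $v=\bv(o)$. By (T2) and (T3), the two $(n-1)$-blocks adjacent to $c$ have letters $(v,a_{n-1},v)$ and $(v,b_{n-1},v)$. For large $n$ they are longer than $r$.

\eqref{it:letter} The function $f$ depends only on an atom of some $\CP_j$ and on finitely many coordinates of the track. Use (T1) and \eqref{it:border}.
\end{proof}

\begin{proposition}\label{prop:K0}
For $V\in\CK$, the system $(X_V,T)$ is a Cantor minimal system, and $p$ is a factor map with the following properties.
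\begin{enumerate}
\item\label{it:K0} $p^*\colon K_0(Y,S)\to K_0(X_V,T)$ is onto.
\item\label{it:const} For every $k$, the invariant functions in $\CC((X_V)^k_p)$ are constant.
\item\label{it:entropy} $X_V$ and $Y$ have the same topological entropy.
\end{enumerate}
\end{proposition}

\begin{proof}
The map $p$ is onto by Lemma~\ref{lem:local}\eqref{it:onto}. The counts of the walks are positive, so every $(n+1)$-block of a point of $X_V$ contains all the letters in $V_n\times I_n\times V_n$. By Lemma~\ref{lem:local}\eqref{it:letter}, every orbit then meets every nonempty clopen set. Thus $X_V$ is minimal. Being infinite and totally disconnected, it is a Cantor set.

\eqref{it:K0} Let $f\in\CC(X_V)$, and take $n$ as in Lemma~\ref{lem:local}\eqref{it:letter}. For an $n$-block $[c,c']$ of $x$, the sum of $f(T^kx)$ over $c\leq k<c'$ is a function $F(v,i,w)$ of its letter.

Consider an $(n+1)$-block with letter $(\bv,j,\bw)$, word $\theta$ and walk $t$. Let $\ell\colon P_n\sqcup P_n'\to V_n$ be given by $\bv$ on $P_n$ and by $\bw$ on $P_n'$. The sum of $f$ over the block is the scalar product of $c(\theta,t)$ with the function $(s,i,s')\mapsto F(\ell(s),i,\ell(s'))$.

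By \eqref{eq:balanced} we have $c(\theta,t)=c^0+\eta'-\eta$ with $c^0$ invariant. The group $\Sigma_n\times\Sigma_n$ is transitive on the pairs $(\bv,\bw)$, so the contribution of $c^0$ is an integer $\rho(j)$ that depends only on $j$. The contribution of $\eta$ is an integer $u(\bv)$ that depends only on $\bv$, and that of $\eta'$ is $u(\bw)$. So the sum of $f$ over the block is
$$
\rho(j)+u(\bw)-u(\bv).
$$
Let $g\in\CC(Y)$ be equal to $\rho(j)$ on each color $j\subset O_{n+1}$ and to $0$ outside $O_{n+1}$. For $x\in X_V$, let $c$ be the last $(n+1)$-cut with $c\leq0$, let $\bv$ be its label, and put
$$
h(x)=u(\bv)+\sum_{c\leq k<0}(f-g\circ p)(T^kx).
$$
Then $h\in\CC(X_V)$ and $h\circ T-h=f-g\circ p$.

\eqref{it:const} Let $F\in\CC((X_V)^k_p)$ be invariant. By Lemma~\ref{lem:local}\eqref{it:border}, for large $n$ the restriction of $F$ to the points above $O_n$ is a function $F_n$ of the $k$ labels of the $n$-cut $0$.

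Let $(v^i)$ and $(w^i)$ be two $k$-tuples in $V_n$. As multiplicities are at least $2$, there are $\bv^i\in V_{n+1}$ with $\bv^i(q_0)=v^i$ and $\bv^i(q_1)=w^i$. Take points $x^i$ above $y_*$ with label $\bv^i$ at the $(n+1)$-cut $0$. Their $n$-labels are $(v^i)$ at $0$ and $(w^i)$ at the $n$-cuts in $J_1$. By invariance, $F_n$ takes the same value on the two tuples. So $F$ is constant above $O_n$, and hence everywhere.

\eqref{it:entropy} Above a given $y$, the number of restrictions of tracks to $[0,l]$ is at most $|V_{n+1}|^{3+l/N_n^2}$. Since $\log|V_{n+1}|\leq\log|\Sigma_n|=o(N_n^2)$, the fibers of $p$ have entropy zero. Bowen's inequality \cite[Theorem 17]{Bo} bounds the entropy of $X_V$ by the entropy of $Y$ plus the supremum of the entropies of the fibers.
\end{proof}

\section{Factor maps and morphisms}\label{sec:factor}

The system $Y$ may have many endomorphisms, and we do not claim that all factor maps between the systems $X_V$ are over $Y$. We show instead that they respect the plateaus up to a small error.

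\subsection{Reading the plateaus}
Let $J_i^-$ be the interval $J_i$ shortened by $E=E_n$ at each end.

\begin{lemma}\label{lem:read}
Let $W$ be a target and $n\geq n(W)$.
\begin{enumerate}
\item\label{it:distinct}
The subshifts $Z_w$, $w\in W_n$, are pairwise distinct.
\item\label{it:pure}
Let $z$ be the track of an $(n+1)$-labeling by $W$ of a point of $Y$. Let $J$ be an interval of length at least $3E$ such that $z|_J$ is a word of some $Z\in\CZ_n$. Then $J$ meets exactly one $n$-plateau and lies in its $E$-neighborhood. Moreover $Z=Z_w$, where $w$ is the label of this plateau.
\item\label{it:align}
Let $\bw\in W_{n+1}$ and $z\in Z_{\bw}$. If for each $i$ the restriction of $z$ to $J_i^-$ is a word of some $Z^i\in\CZ_n$, then $Z^i=Z_{\bw(q_i)}$ for each $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
We argue by induction on $n$. Statement \eqref{it:distinct} is clear for $n=n(W)$. Assume it at level $n$.

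Suppose that $J$, as in \eqref{it:pure}, contains an interval of length $E$ whose interior meets no plateau. By (W3) and \eqref{eq:D}, $Z=Z_w$ for every $w\in W_n$. This contradicts \eqref{it:distinct}, because $|W_n|\geq2$. With (W1), it follows that $J$ meets exactly one plateau and lies in its $E$-neighborhood. The overlap has length at least $E\geq D+2M$, so (W2) and \eqref{eq:D} give $Z=Z_w$. This proves \eqref{it:pure}.

For \eqref{it:align}, write $z=\tau_{\bw}(y)$. The interval $J_0^-$ has length $28E$, while the plateaus $c+J_i$ with $i\geq1$ have length $10E$. By \eqref{it:pure}, $J_0^-$ lies in the $E$-neighborhood of $c+J_0$ for some $(n+1)$-cut $c$ of $y$. Hence $|c|\leq2E$. Then $J_i^-$ meets $c+J_i$, whose label is $\bw(q_i)$, and we apply \eqref{it:pure} again.

Finally suppose that $Z_{\bv}=Z_{\bw}$, where $\bv,\bw\in W_{n+1}$. By (W2), the restriction of $\tau_{\bv}(y_*)$ to $J_i^-$ is a word of $Z_{\bv(q_i)}$. By \eqref{it:align} and \eqref{it:distinct}, $\bv(q_i)=\bw(q_i)$ for all $i$. This is \eqref{it:distinct} at level $n+1$.
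\end{proof}

\subsection{The morphism associated to a factor map}
Let $\CV=(V^0\leftarrow V^1\leftarrow\cdots)$ be an inverse sequence in $\CK$. Put
$$
X_\CV=\varprojlim X_{V^k},\qquad \Hom(\CV,W)=\varinjlim\Hom(V^k,W).
$$
Then $X_\CV$ is a Cantor minimal system, with a factor map $p$ onto $Y$. Each $g\in\Hom(\CV,W)$ gives a factor map $g_*\colon X_\CV\to X_W$ over $Y$.

For an integer $\rho\geq0$, let $\Omega_n(\rho)$ be the set of $y\in Y$ such that $[-\rho,\rho]$ lies in an $n$-plateau of $y$. If $x\in X_V$ lies above such a point, we write $\lambda_n(x)\in V_n$ for the label of this plateau. The set $\Omega_n(5E_n)$ is nonempty. By Lemma~\ref{lem:local}\eqref{it:onto}, $\lambda_n$ takes every value in $V_n$ above it.

\begin{proposition}\label{prop:shadow}
Let $W$ be a target.
\begin{enumerate}
\item\label{it:shadow}
For every factor map $\psi\colon X_\CV\to X_W$ there is $g\in\Hom(\CV,W)$ such that, for all large $n$, all $\rho\geq3E_n$ and all $x\in X_\CV$ above $\Omega_n(\rho)$,
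\begin{equation}\label{eq:shadow}
p(\psi x)\in\Omega_n(\rho-2E_n)\qquad\text{and}\qquad\lambda_n(\psi x)=\lambda_n(g_*x).
\end{equation}
The element $g$ is unique. It is already determined by the last equality for $\rho=5E_n$ and large $n$.
\item\label{it:flip}
There is no factor map from $(X_\CV,T^{-1})$ to $(X_W,T)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\psi\colon X_\CV\to X_W$ be continuous. The coordinate at $0$ of the track of $\psi x$ is a locally constant function of $x$. So it factors through $X_V$ for some $V=V^k$, and it extends to a code $f$ on $Y\times\CA_V^\Z$. We apply $\widehat f$ and $\lambda_n$ to points of $X_\CV$ through their images in $X_V$.

Choose $r$ such that $f(y,z)$ depends on $z$ only through its restriction to $[-r,r]$. We consider only levels $n\geq\max(r,n(V),n(W))$ such that $f$ is among the first $n$ codes. Then $Z_{f,v}\in\CZ_n$ for $v\in V_n$, and $E\geq M+r$. By (W2) we obtain:
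\begin{itemize}
\item[(*)] if $z$ is the track of an $(n+1)$-labeling of $y$ by $V$, then on each $n$-plateau with label $v$, shortened by $E$ at both ends, $\widehat f(y,z)$ is a word of $Z_{f,v}$.
\end{itemize}

\eqref{it:shadow} Here the track of $\psi x$ is $\widehat f(x)$. Let $x$ lie above $\Omega_n(\rho)$, where $\rho\geq3E$, and put $v=\lambda_n(x)$. By (*), the track of $\psi x$ on $[-\rho+E,\rho-E]$ is a word of $Z_{f,v}$. Lemma~\ref{lem:read}\eqref{it:pure} gives
$$
p(\psi x)\in\Omega_n(\rho-2E)\qquad\text{and}\qquad Z_{f,v}=Z_{\lambda_n(\psi x)}.
$$
By Lemma~\ref{lem:read}\eqref{it:distinct}, there is thus a unique map $g_n\colon V_n\to W_n$ with $Z_{f,v}=Z_{g_n(v)}$ for all $v\in V_n$, and $\lambda_n(\psi x)=g_n(\lambda_n(x))$.

It remains to see that $(g_n)$ is a morphism. Let $\bv\in V_{n+1}$. The sequence $\widehat f(y_*,\tau_{\bv}(y_*))$ belongs to $Z_{f,\bv}=Z_{g_{n+1}(\bv)}$. By (*), its restriction to $J_i^-$ is a word of $Z_{f,\bv(q_i)}=Z_{g_n(\bv(q_i))}$. Parts \eqref{it:align} and \eqref{it:distinct} of Lemma~\ref{lem:read} give $g_{n+1}(\bv)(q_i)=g_n(\bv(q_i))$ for all $i$, as required.

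Uniqueness holds because, for each $k$, the function $\lambda_n$ on $X_{V^k}$ takes all its possible values above $\Omega_n(5E_n)$.

\eqref{it:flip} Now the track $z$ of $\psi x$ is the mirror image of $\widehat f(x)$. Take $x$ above $y_*$. By (*), the restrictions of $z$ to $-J_0^-$ and to $-J_1^-$ are words of members of $\CZ_n$. As in the proof of Lemma~\ref{lem:read}\eqref{it:align}, the interval $-J_0^-=[-29E,-E]$ lies in the $E$-neighborhood of $c+J_0$ for some $(n+1)$-cut $c$ of $p(\psi x)$. So $|c+30E|\leq2E$. Then $-J_1^-=[-49E,-41E]$ is contained in $[c-21E,c-9E]$. By (W1) it meets no plateau, which contradicts Lemma~\ref{lem:read}\eqref{it:pure}.
\end{proof}

Let $\psi\colon X_{\CV'}\to X_\CV$ be a factor map, let $W$ be a target and let $g\in\Hom(\CV,W)$. We write $\psi^\sharp g\in\Hom(\CV',W)$ for the element associated to $g_*\psi$ by Proposition~\ref{prop:shadow}.

\begin{corollary}\label{cor:functor}
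If $g_*\psi=g'_*$, then $\psi^\sharp g=g'$. The maps $\psi^\sharp$ commute with composition on the left by $\alpha_\gamma$ and $\omega_\gamma$. If $\chi\colon X_{\CV''}\to X_{\CV'}$ is another factor map, then $(\psi\chi)^\sharp=\chi^\sharp\psi^\sharp$. In particular, $\psi^\sharp$ is bijective when $\psi$ is a conjugacy.
\end{corollary}

\begin{proof}
The first two statements follow from uniqueness. For the third, put $g'=\psi^\sharp g$ and $g''=\chi^\sharp g'$, and let $x\in X_{\CV''}$ lie above $\Omega_n(5E_n)$, with $n$ large. By \eqref{eq:shadow} for $g'_*\chi$, the point $\chi x$ lies above $\Omega_n(3E_n)$ and $\lambda_n(g'_*\chi x)=\lambda_n(g''_*x)$. By \eqref{eq:shadow} for $g_*\psi$, we have $\lambda_n(g_*\psi\chi x)=\lambda_n(g'_*\chi x)$. Hence $(\psi\chi)^\sharp g=g''$.
\end{proof}

\section{A proof of Theorem~\ref{th:main}}\label{sec:proof}

\subsection{Marked schemes}
A \emph{tuple} is a finite, possibly empty, sequence of distinct elements of $\N$. Let $\Gamma$ be a graph and $\gamma\in\CF$. We write $\bar a\xrightarrow{\gamma}\bar b$ if the tuple $\bar b=(b_1,\dots,b_j)$ is obtained by adding one term at the end of $\bar a$, and $i\mapsto b_i$ is an isomorphism from $\gamma$ onto the induced subgraph of $\Gamma$.

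\begin{definition}
A \emph{$\Gamma$-marking} of $V\in\CK$ is a map $\mu$ from $\Hom(V,A)$ to the set of tuples such that
$$
\mu(\alpha_\gamma h)\xrightarrow{\gamma}\mu(\omega_\gamma h)\qquad\text{for all }\gamma\in\CF\text{ and }h\in\Hom(V,B_\gamma).
$$
A morphism $\phi\colon V\to W$ between marked schemes is \emph{marked} if $\mu(g\phi)=\mu(g)$ for all $g\in\Hom(W,A)$.
\end{definition}

The scheme $\one$ has only the empty marking. By Lemma~\ref{lem:targets}, a marking of $A$ is a tuple, and a marking of $B_\gamma$ is a pair of tuples with $\bar a\xrightarrow{\gamma}\bar b$.

\begin{lemma}\label{lem:marked}
Let $\phi^i\colon V^i\to W$ be marked morphisms, $i=1,2$. Their amalgam $U$ has a unique $\Gamma$-marking for which $r^1$ and $r^2$ are marked.
\end{lemma}

\begin{proof}
Every morphism $U\to A$ has the form $gr^i$, and we must put $\mu(gr^i)=\mu(g)$. For a given $i$ the morphism $g$ is unique. If $g^1r^1=g^2r^2$, then $\mu(g^1)=\mu(g^2)$ by Proposition~\ref{prop:amalgam}\eqref{it:push}. So $\mu$ is well defined. It is a marking because every morphism $U\to B_\gamma$ also factors through $r^1$ or $r^2$.
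\end{proof}

\subsection{The systems $X_\Gamma$}
Consider an inverse sequence of $\Gamma$-marked schemes, with $V^0=\one$ and with marked bonding morphisms $\beta^l_k\colon V^l\to V^k$. We call it \emph{generic} if it has the following property.
\begin{itemize}
\item[(G)] For all marked morphisms $g\colon V^k\to W$ and $\phi\colon W'\to W$, there are $l\geq k$ and a marked morphism $h\colon V^l\to W'$ with $\phi h=g\beta^l_k$.
\end{itemize}

We build a generic sequence $\CV_\Gamma$ as follows. A \emph{task} consists of an integer $k$, morphisms $g\colon V\to W$ and $\phi\colon W'\to W$ in $\CK$, and maps from $\Hom(V,A)$, $\Hom(W,A)$ and $\Hom(W',A)$ to the set of tuples. There are countably many tasks. Fix a list, independent of $\Gamma$, in which each of them occurs infinitely often.

At step $l$ we examine the $l$-th task. Suppose that $k\leq l$, that the three maps are $\Gamma$-markings, that $g$ and $\phi$ are marked, and that $V$ is the marked scheme $V^k$. Then we let $V^{l+1}$ be the amalgam of $g\beta^l_k$ and $\phi$, marked as in Lemma~\ref{lem:marked}. Otherwise we let $V^{l+1}=V^l$. The resulting sequence satisfies (G). We put
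$$
X_\Gamma=X_{\CV_\Gamma},
$$
and let $p_\Gamma$ be its factor map onto $Y$.

Each step depends on only finitely many pairs of vertices of $\Gamma$. Fix for each $V\in\CK$ an equivariant embedding of $X_V$ in $(2^\N)^\Z$. Then $X_\Gamma$ is a subsystem of a countable power of $(2^\N)^\Z$, which we identify with $(2^\N)^\Z$. Its projection to any finite set of factors is a locally constant function of $\Gamma$. Hence $\Gamma\mapsto X_\Gamma$ is continuous.

\subsection{Proof of \eqref{it:inv}}
Every locally constant function on $X_\Gamma$, or on $(X_\Gamma)^k_p$, comes from a term of the inverse sequence. The entropy of an inverse limit is the supremum of the entropies of its terms. So \eqref{it:inv} follows from Proposition~\ref{prop:K0} and the facts recalled in Section~\ref{subsec:K0}.

\subsection{Proof of \eqref{it:conj} and \eqref{it:fact}}
Write $\CV_\Gamma=(V^k)$ and $\CV_{\Gamma'}=(W^l)$, and let $\sigma$ be an embedding of $\Gamma$ in $\Gamma'$. Applying $\sigma$ to the tuples turns $(V^k)$ into a sequence of $\Gamma'$-marked schemes. Start from the morphism $W^0\to V^0$ and use (G) for $(W^l)$ repeatedly. We get marked morphisms $W^{l_k}\to V^k$ compatible with the bonding morphisms. They define a factor map $X_{\Gamma'}\to X_\Gamma$ over $Y$.

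If $\sigma$ is an isomorphism, both sequences are generic for $\Gamma'$. Using (G) for the two sequences alternately, we get marked morphisms
\begin{equation}\label{eq:zigzag}
V^{k_0}\leftarrow W^{l_0}\leftarrow V^{k_1}\leftarrow W^{l_1}\leftarrow\cdots
\end{equation}
with increasing indices, such that the composition of any two consecutive arrows is a bonding morphism. They define a conjugacy over $Y$.

We turn to the converses. Call the elements of $\Hom(\CV_\Gamma,A)$ the \emph{nodes} of $\CV_\Gamma$. Each node $g$ has a mark $\mu(g)$. For each $h\in\Hom(\CV_\Gamma,B_\gamma)$ we draw an \emph{arrow of type $\gamma$} from the node $\alpha_\gamma h$ to the node $\omega_\gamma h$. Three facts hold.
\begin{itemize}
\item If there is an arrow of type $\gamma$ from $g$ to $\tilde g$, then $\mu(g)\xrightarrow{\gamma}\mu(\tilde g)$. This is the definition of a marking.
\item Every tuple is the mark of a node. This is (G) for $A\to\one$.
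\item If $\mu(g)\xrightarrow{\gamma}\bar b$, there is an arrow of type $\gamma$ from $g$ to a node with mark $\bar b$. This is (G) for $g$ and $\alpha_\gamma\colon B_\gamma\to A$, where $B_\gamma$ is marked by $\mu(g)$ and $\bar b$.
\end{itemize}

Let $\psi\colon X_{\Gamma'}\to X_\Gamma$ be a factor map. By Corollary~\ref{cor:functor}, $\psi^\sharp$ sends nodes and arrows of $\CV_\Gamma$ to nodes and arrows of $\CV_{\Gamma'}$, preserving incidence and types. Let $a_1,a_2,\dots$ be an enumeration of $\N$. There is a path of arrows $g_0\to g_1\to\cdots$ with $\mu(g_j)=(a_1,\dots,a_j)$. Its image under $\psi^\sharp$ is a path with the same types. So there is a sequence $a_1',a_2',\dots$ such that $\psi^\sharp g_j$ has mark $(a_1',\dots,a_j')$, and $a_j\mapsto a_j'$ is an embedding of $\Gamma$ in $\Gamma'$. This completes the proof of \eqref{it:fact}.

If $\psi$ is a conjugacy, then $\psi^\sharp$ is bijective on nodes and on arrows, and we can extend the path on either side. At odd steps we add the least vertex of $\Gamma$ not yet used. At even steps we extend the image path by the least vertex of $\Gamma'$ not yet used, and pull the new arrow back. Then $a_j\mapsto a_j'$ is an isomorphism of $\Gamma$ onto $\Gamma'$.

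Finally, $X_A$ is a factor of $X_\Gamma$. By Proposition~\ref{prop:shadow}\eqref{it:flip}, $(X_\Gamma,T)$ is therefore never conjugate to $(X_{\Gamma'},T^{-1})$. This completes the proof of \eqref{it:conj}.

\subsection{Proof of \eqref{it:aut}}
The group $\Aut(X_\Gamma\mid Y)$ acts on the countable set of nodes by the maps $\psi^\sharp$. The stabilizer of a node $g$ is open. Indeed, if $\psi$ is close to the identity, it preserves the coordinate at $0$ of the track of $g_*x$. Then $g_*\psi=g_*$, and so $\psi^\sharp g=g$.

Let $\mathcal G$ be the subgroup of those $\psi$ for which there is $\sigma\in\Aut(\Gamma)$ with
$$
\mu(\psi^\sharp g)=\sigma\mu(g)\qquad\text{for every node }g.
$$
Every tuple is a mark, so $\sigma$ is unique, and $\psi\mapsto\sigma^{-1}$ is a continuous homomorphism. If a sequence in $\mathcal G$ converges, the corresponding permutations and their inverses converge pointwise. Hence $\mathcal G$ is closed.

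Given $\sigma\in\Aut(\Gamma)$, the conjugacy defined by \eqref{eq:zigzag}, with $\Gamma'=\Gamma$, belongs to $\mathcal G$ and corresponds to $\sigma$. So the homomorphism is onto. It is open by the open mapping theorem for Polish groups. \qed

\appendix
\section{A proof of Proposition~\ref{prop:walk}}\label{ap:walk}

All the constants below, including those implicit in $O(\cdot)$, depend only on $\CL$ and $P$. The word \emph{invariant} refers to the action of $\Sigma\times\Sigma$.

\medskip\noindent\textbf{a)} \emph{Moves.}
Changing one inner term of a walk from $t$ to $\tilde t$ adds to the count a vector
$$
[s,i,\tilde t]+[\tilde t,i',\tilde s]-[s,i,t]-[t,i',\tilde s],
$$
where $ii'\in\CL$ and $s,t,\tilde t,\tilde s\in Q$. We call these vectors \emph{moves}. They form a finite symmetric set. Let $\Lambda$ be the subgroup of $\Z^{Q\times I\times Q}$ that they generate. The counts of all the walks over $\theta$ from $o$ to $o'$ lie in one coset $\Lambda_\theta$ of $\Lambda$.

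Extend the brackets bilinearly to signed measures on $Q$. For signed measures $\nu_0,\dots,\nu_L$ of total mass one, put
$$
c(\theta;\nu_0,\dots,\nu_L)=\sum_{k=1}^L[\nu_{k-1},\theta_k,\nu_k].
$$
By multilinearity, changing the inner terms changes this vector by an element of $\Lambda$ if all the measures are integer valued, and by an element of $\Q\Lambda$ if they are rational valued.

\medskip\noindent\textbf{b)} \emph{A vector in $\Lambda_\theta$ satisfying \eqref{eq:balanced}.}
Let $\zeta$ be the signed measure equal to $1$ at each point of $P^+$ and to $-1$ at each point of $P^-$. It is invariant and has mass one. Thus $\Lambda_\theta$ contains
$$
c(\theta;o,\zeta,\dots,\zeta,\zeta',o')=[o,b,\zeta]+[\zeta',a,o']+(\text{an invariant vector}).
$$
Since $ab\in\CL$, the vector
$$
[\zeta',a,\zeta']+[\zeta',b,\zeta']-[\zeta',a,o']-[o',b,\zeta']
$$
belongs to $\Lambda$. Adding it, we get $c_1\in\Lambda_\theta$ such that $c_1-[o,b,\zeta]+[o',b,\zeta']$ is invariant. We take $\eta=-[o,b,\zeta]$, which does not depend on $\theta$. Note that $c_1=c(\theta;\zeta,\dots,\zeta)+O(1)$.

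\medskip\noindent\textbf{c)} \emph{Centering.}
Let $\nu$ be the uniform probability on $Q$, and put $\bar c=c(\theta;\nu,\dots,\nu)$. The vector
$$
c(\theta;\zeta,\nu,\dots,\nu,\zeta)-c(\theta;\zeta,\zeta,\dots,\zeta,\zeta)
$$
is invariant and lies in $\Q\Lambda$. The invariant elements of $\Lambda$ form a lattice that spans the invariant part of $\Q\Lambda$. So this vector is within $O(1)$ of an invariant element of $\Lambda$. Adding that element to $c_1$, we obtain $c_2\in\Lambda_\theta$ such that
$$
c_2+\eta-\eta'\ \text{ is invariant}\qquad\text{and}\qquad c_2=\bar c+O(1).
$$
By minimality, each letter occurs in $\theta$ with frequency bounded below. Hence all the coefficients of $c_2$ are positive when $L$ is large. It remains to find a walk with the prescribed terms whose count is $c_2$.

\medskip\noindent\textbf{d)} \emph{A random walk and its correction.}
By minimality there is $l$ such that every word of length $l$ in $\CL$ contains every two-letter word of $\CL$, away from its first and last letters. Cut $\theta$ into pieces of length $l$ and a remainder. Discard the pieces that involve a prescribed term of the walk; there are at most $2\epsilon L$ of them. Assign the other pieces in turn to the two-letter words $ii'\in\CL$, and in each piece select such an inner position $k$ with $\theta_k\theta_{k+1}=ii'$.

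If $\epsilon\leq1/(4l)$ and $L$ is large, each two-letter word receives at least $\delta L$ selected positions, where $\delta>0$ does not depend on $\epsilon$. The triples $\{k-1,k,k+1\}$ around the selected positions are disjoint and contain no prescribed index.

Choose the terms of $t$ that are not prescribed independently and uniformly in $Q$. The expected count is $\bar c+O(\epsilon L)$, and each coefficient has variance $O(L)$. By Chebyshev's inequality, for large $L$ there is an outcome with the following two properties.
\begin{itemize}
\item We have $c(\theta,t)=\bar c+O(\epsilon L+\sqrt L)$.
\item For each $ii'\in\CL$ and each $(s,t,\tilde s)\in Q^3$, at least $\delta L/(2|Q|^3)$ selected positions $k$ satisfy $\theta_k\theta_{k+1}=ii'$ and $(t_{k-1},t_k,t_{k+1})=(s,t,\tilde s)$.
\end{itemize}

The difference $c_2-c(\theta,t)$ lies in $\Lambda$ and has norm $O(\epsilon L+\sqrt L)$. In a subgroup of $\Z^d$, the word length for a finite generating set is at most a constant times the norm. So this difference is a sum of $O(\epsilon L+\sqrt L)$ moves. Fix $\epsilon$ small enough, and then $L_0$ large enough, that this number is less than $\delta L/(2|Q|^3)$. Each move can then be carried out at its own selected position, without affecting the other moves or the prescribed terms. The resulting walk has count $c_2$. \qed

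\end{document}
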